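\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[definition]{Example}
\newtheorem{construction}[definition]{Construction}
\newtheorem{no}[definition]{\S}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Dd}{{\mathcal D}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\qand}{\quad\text{and}\quad}
\renewcommand{\subset}{\subseteq}

\begin{document}
\title{Non-abelian substitution systems via the parent map}
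\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beckus, Hartnick and Pogorzelski proved that a primitive non-periodic substitution over a lattice in a group with dilations generates a linearly repetitive, minimal, uniquely ergodic and weakly aperiodic subshift. We give a short, self-contained proof of their theorem. Its only metric estimate concerns the map which sends a lattice point to its parent. Unique ergodicity is reduced to the contraction of a finite Markov chain, so that no quasi-tilings or ergodic theorems are needed. The proof also yields strong aperiodicity in full generality, which they had obtained for special data over $2$-step nilpotent groups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
In \cite{BHP21}, Beckus, Hartnick and Pogorzelski extended the theory of symbolic substitutions from $\ZZ^n$ to lattices in groups with dilations. The proof of their main theorem has two substantial ingredients. The first is an analysis of the irregular supports of iterated patches. The second is the unique ergodicity theorem of \cite{BHP20}, which rests on a sub-additive convergence theorem for amenable groups and thereby on the quasi-tilings of Ornstein and Weiss \cite{OW87}.

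The purpose of this article is to prove the theorem without either ingredient. Rather than following a patch as it expands, we follow lattice points back to their ancestors. In this direction the geometry is controlled by the triangle inequality alone.

\subsection{An example in the Heisenberg group}\label{Sec-Heis}
Consider $\RR^3$ with the product
\[
(x,y,z)(x',y',z')=\big(x+x',\,y+y',\,z+z'+\tfrac12(xy'-yx')\big),
\]
the lattice $\Gamma=(2\ZZ)^3$ and the automorphism $D(x,y,z)=(3x,3y,9z)$. The set $F=\Gamma\cap([-3,3)^2\times[-9,9))$ has $81$ points, and its translates $D(\gamma)F$, $\gamma\in\Gamma$, partition $\Gamma$. Replace a letter $a\in\{0,1\}$ by the patch on $F$ which carries $1$ at the origin, $a$ at $(0,0,2)$ and $(0,0,4)$, and $0$ elsewhere. We will see that this rule generates a linearly repetitive, minimal and uniquely ergodic subshift on which $\Gamma$ acts freely (Example~\ref{Ex-Heis}).

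\subsection{The main theorem}
We work in the framework of \cite{BHP21}, which is recalled in Sections~\ref{Sec-Framework} and~\ref{Sec-Map}. A dilation datum $\Dd$ provides a group $G$ with a metric, dilations, a lattice $\Gamma$ and a fundamental domain $V$. A substitution datum $\Ss$ over $\Dd$ provides an alphabet $\Aa$ and a substitution map $S$. The set of $S$-legal configurations is denoted by $\Omega(S)\subset\Aa^\Gamma$.

\begin{theorem}\label{Thm-Main}
For every substitution datum $\Ss$ over a dilation datum $\Dd$:
\begin{enumerate}[(a)]
\item $\Omega(S)$ is a subshift and $S(\Omega(S))\subset\Omega(S)$.
\item $\Omega(S)$ is non-empty and contains a fixpoint of $S^k$ for some $k\in\NN$.
\end{enumerate}
If $\Ss$ is primitive, then:
\begin{enumerate}[(a)]\setcounter{enumi}{2}
\item All configurations in $\Omega(S)$ are linearly repetitive.
\item $\Omega(S)$ is minimal.
\item $\Omega(S)$ is uniquely ergodic.
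\end{enumerate}
If $\Ss$ is non-periodic, whether primitive or not, then:
\begin{enumerate}[(a)]\setcounter{enumi}{5}
\item $\Omega(S)$ is strongly aperiodic, and in particular weakly aperiodic.
\end{enumerate}
\end{theorem}

This contains the main theorem \cite[Theorem~1.6]{BHP21}, in which (e) is stated under a growth hypothesis and (f) asserts weak aperiodicity. It also contains \cite[Theorem~1.7]{BHP21}, which gives strong aperiodicity for primitive non-periodic substitutions over special dilation data in $2$-step nilpotent groups. The case of higher step is left open there.

The proof is simpler than the original one in the following respects.
\begin{enumerate}[(1)]
\item The theory of support growth is replaced by the single inequality \eqref{Eq-Parent}.
\item Linear repetitivity is proved for all legal patches at once, without passing through fixpoints or ordinary repetitivity. Minimality is then immediate.
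\item For unique ergodicity we average a cylinder function over an iterated letter. One term of this average can be prescribed, so its oscillation decays geometrically. An exact identity places the integral against any invariant measure between the extreme values of the average. The boundaries of the supports never have to be estimated.
\item A period of a legal configuration, conjugated and rescaled, gives lattice points accumulating at the identity. Thus it is trivial. Nilpotency plays no role here.
\end{enumerate}

\subsection{Existence of substitutions and Delone sets}
The construction of examples in \cite{BHP21} uses Lie theory to split $G$ as a central extension. This can be avoided as well.

\begin{theorem}\label{Thm-Ex}
Let $\Dd$ be a dilation datum and let $\Aa$ be a finite set with $|\Aa|\ge2$. Assume that $V$ is an identity neighbourhood, which can be achieved by changing only $V$. Then there is a primitive non-periodic substitution datum over $\Dd$ with alphabet $\Aa$.
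\end{theorem}

Since exact polynomial growth holds for every dilation datum (Lemma~\ref{Lem-Growth}), this recovers \cite[Theorem~1.3]{BHP21}. For Delone sets we obtain the following extension of \cite[Corollary~1.8]{BHP21}.

\begin{corollary}\label{Cor-Delone}
If $G$ admits a dilation datum, then $G$ contains a linearly repetitive Delone set whose hull is minimal, uniquely ergodic and strongly aperiodic.
\end{corollary}

\subsection{Related work}
The framework and the notion of non-periodicity are due to Beckus, Hartnick and Pogorzelski. We use none of their results, but three of our lemmas follow their arguments. Lemma~\ref{Lem-Phase} is a global form of the key proposition of \cite[Section~4.3]{BHP21}, Lemma~\ref{Lem-Sufficient} is their criterion for sufficiency, and Lemma~\ref{Lem-Growth} adapts their lattice point count.

Several other ideas are classical. Contraction into a finite set under removal of digits is familiar from self-similar groups \cite{Nek05} and from constant-shape substitutions over $\ZZ^n$ \cite{Cab23}. In the present setting, our set $K$ plays the role of the testing domains of \cite{BBPT26}. The proof of (c) follows the Euclidean pattern of \cite{Sol98,DHS99}. Over abelian groups, unique ergodicity is traditionally derived from Perron--Frobenius theory \cite{Que87,Sol97}. Our averaging operator is a version of the induced substitution on words of fixed length \cite{Que87} and of the substitution operator of \cite{MRW25}, and its oscillation is estimated by the Markov--Doeblin argument \cite{Sen81}.

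Bitar, Cabezas and Guillon have announced results on minimality and unique ergodicity for $S$-adic systems over countable groups; we know this work only through the abstract \cite{BCG25}. The last step of our proof of (f) amounts to freeness of the odometer $\varprojlim\Gamma/D^n(\Gamma)$. Odometers of general self-embeddings are studied in \cite{HLvL20}.

Sections~\ref{Sec-Framework} and~\ref{Sec-Map} contain the definitions and the estimate for the parent map. Theorem~\ref{Thm-Main} is proved in Section~\ref{Sec-Dyn}. Theorem~\ref{Thm-Ex} and Corollary~\ref{Cor-Delone} are proved in Sections~\ref{Sec-Ex} and~\ref{Sec-Delone}.

\section{The framework}\label{Sec-Framework}

In this section we recall the two kinds of data introduced in \cite{BHP21}.

\subsection{Dilation data}

\begin{definition}
A \emph{dilation datum} is a tuple $\Dd=(G,d,(D_t)_{t>0},\Gamma,V)$ such that:
\begin{itemize}
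\item $G\ne\{e\}$ is a locally compact second countable Hausdorff group whose topology is induced by the proper left-invariant metric $d$;
\item $t\mapsto D_t$ is a homomorphism $\RR_{>0}\to\operatorname{Aut}(G)$ with $d(D_t(g),D_t(h))=t\,d(g,h)$;
\item $\Gamma<G$ is a uniform lattice which admits a \emph{stretch factor}, i.e.\ a number $\lambda>1$ with $D_\lambda(\Gamma)\subset\Gamma$;
\item $V$ is a bounded Borel set with non-empty interior, $e\in V$ and $G=\bigsqcup_{\gamma\in\Gamma}\gamma V$.
\end{itemize}
\end{definition}

\begin{no}
We write $|g|:=d(g,e)$, so that $|g^{-1}|=|g|$ and $|gh|\le|g|+|h|$. Open balls in $G$ are denoted by $B(g,r)$. The sets $B_r:=\Gamma\cap B(e,r)$ are finite, and $\Gamma\cap B(x,r)=xB_r$ for $x\in\Gamma$. The dilations make $G$ unbounded, so $\Gamma$ is infinite.
\end{no}

\subsection{Substitution data}

\begin{no}
For a stretch factor $\lambda$ put $D:=D_\lambda$ and $F:=D(V)\cap\Gamma$, and define
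\[
V(0):=V\qand V(n+1):=D\big((V(n)\cap\Gamma)V\big).
\]
One calls $\lambda$ \emph{$V$-sufficient} if there are $C_->0$, $s\in\NN_0$ and $z\in\Gamma$ with
\begin{equation}\label{Eq-Suff}
B(D^n(z),C_-\lambda^n)\subset V(s+n)\quad\text{for all }n\in\NN_0.
\end{equation}
\end{no}

\begin{definition}
A \emph{substitution datum} over $\Dd$ is a triple $\Ss=(\Aa,\lambda,S_0)$, where $\Aa$ is a non-empty finite set, $\lambda$ is a $V$-sufficient stretch factor and $S_0:\Aa\to\Aa^F$ is a map. It is \emph{non-periodic} if $S_0$ is injective and if for all $f\in F\setminus\{e\}$ and $a,b\in\Aa$,
\begin{equation}\label{Eq-NonPer}
S_0(a)(fx)\ne S_0(b)(x)\quad\text{for some }x\in F\cap f^{-1}F.
\end{equation}
\end{definition}

\section{The parent map and the substitution map}\label{Sec-Map}

The data $\Dd$ and $\Ss$ remain fixed until the end of Section~\ref{Sec-Dyn}.

\subsection{The parent map}

\begin{no}
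Applying $D$ to $G=\bigsqcup\gamma V$ and intersecting with $\Gamma$ gives $\Gamma=\bigsqcup_{\gamma\in\Gamma}D(\gamma)F$. We may therefore define the \emph{parent map}
\[
\pi:\Gamma\to\Gamma,\qquad \pi(D(\gamma)f):=\gamma\qquad(\gamma\in\Gamma,\ f\in F).
\]
It satisfies $\pi(e)=e$ and $\pi(D(\gamma)x)=\gamma\pi(x)$. Put $F_n:=\pi^{-n}(e)$, so that $|F_n|=|F|^n$. The fibre of $\pi^n$ over $\gamma$ is $D^n(\gamma)F_n$, and hence
\begin{equation}\label{Eq-Fibres}
\Gamma=\bigsqcup_{\gamma\in\Gamma}D^n(\gamma)F_n\qand F_{m+n}=\bigsqcup_{\gamma\in F_m}D^n(\gamma)F_n.
\end{equation}
Since $D(MV)\cap\Gamma=\pi^{-1}(M)$ for $M\subset\Gamma$, induction gives $V(n)\cap\Gamma=F_n$. Thus \eqref{Eq-Suff} implies that
\begin{equation}\label{Eq-Thick}
\text{every finite subset of $\Gamma$ has a left translate inside some $F_n$.}
\end{equation}
This is all that we need from $V$-sufficiency.
\end{no}

We fix $R>0$ with $2|f|\le(\lambda-1)R$ for all $f\in F$, and we set $K:=B_{R+1}$.

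\begin{lemma}[Distance between ancestors]\label{Lem-Parent}
For all $x,y\in\Gamma$ and $n\in\NN_0$,
\begin{equation}\label{Eq-Parent}
\big|\,d(x,y)-\lambda^n d(\pi^n(x),\pi^n(y))\,\big|\le(\lambda^n-1)R.
\end{equation}
Consequently:
\begin{enumerate}[(i)]
\item $F_n\subset B_{R\lambda^n}$;
\item $\pi^n(xB_{\lambda^n})\subset\pi^n(x)K$;
\item $\pi^n(xB_t)\subset\pi^n(x)B_t$ for all $t\ge R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every $x\in\Gamma$ has distance at most $(\lambda-1)R/2$ from $D(\pi(x))$, and $D$ multiplies distances by $\lambda$. So the case $n=1$ is the triangle inequality. Apply this case to $\pi^j(x)$ and $\pi^j(y)$, multiply by $\lambda^j$ and sum over $0\le j<n$ to obtain \eqref{Eq-Parent}.

For (i) take $x\in F_n$ and $y=e$. Moreover, by \eqref{Eq-Parent}, $d(x,y)<t$ implies $d(\pi^n(x),\pi^n(y))<R+\lambda^{-n}(t-R)$. This gives (ii) and (iii).
\end{proof}

\subsection{The substitution map}

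\begin{no}
A \emph{patch} is a map $P:M\to\Aa$ on a set $M\subset\Gamma$, called its \emph{support}. Letters are regarded as patches with support $\{e\}$. The translate $\gamma P$ is the patch $x\mapsto P(\gamma^{-1}x)$ on $\gamma M$. We write $P\prec Q$, and say that $P$ \emph{occurs} in $Q$, if a translate of $P$ is a restriction of $Q$.

The \emph{substitution map} $S$ sends $P$ to the patch on $\pi^{-1}(M)$ given by
\[
S(P)(D(\gamma)f):=S_0(P(\gamma))(f)\qquad(\gamma\in M,\ f\in F).
\]
This is the map of \cite[Section~3.1]{BHP21}. It is continuous on the compact space $\Aa^\Gamma$, and $S^n(a)$ has support $F_n$ for $a\in\Aa$. The defining formula shows that for $\gamma\in\Gamma$ and $M'\subset M$,
\begin{equation}\label{Eq-S}
S^n(\gamma P)=D^n(\gamma)S^n(P)\qand S^n(P|_{M'})=S^n(P)|_{\pi^{-n}(M')}.
\end{equation}
In particular, $P\prec Q$ implies $S^n(P)\prec S^n(Q)$.
\end{no}

\begin{definition}
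A finite patch is \emph{legal} if it occurs in $S^n(a)$ for some $n\in\NN$ and $a\in\Aa$. We set
\[
\Omega(S):=\{\omega\in\Aa^\Gamma:\omega|_M\text{ is legal for all finite }M\subset\Gamma\}.
\]
The datum $\Ss$ is \emph{primitive} if there is $L\in\NN$ with $a\prec S^L(b)$ for all $a,b\in\Aa$.
\end{definition}

\begin{no}
A \emph{subshift} is a closed $\Gamma$-invariant subset of $\Aa^\Gamma$. It is \emph{minimal} if all its orbits are dense in it, and \emph{uniquely ergodic} if it carries exactly one invariant Borel probability measure. It is \emph{weakly}, respectively \emph{strongly aperiodic} if some, respectively each, of its elements has trivial stabilizer. As in \cite[Section~4.2]{BHP21}, a configuration $\omega$ is \emph{linearly repetitive} if for some $C>0$ we have $\omega|_{xB_r}\prec\omega|_{yB_{Cr}}$ whenever $r\ge1$ and $x,y\in\Gamma$.
\end{no}

\section{The substitution system}\label{Sec-Dyn}

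This section contains the proof of Theorem~\ref{Thm-Main}. We abbreviate $\Omega:=\Omega(S)$.

\subsection{Legal configurations and fixpoints}

\begin{proof}[Proof of Theorem~\ref{Thm-Main}(a) and (b)]
Legality is preserved by translation, by restriction and by $S$. Thus $\Omega$ is $\Gamma$-invariant. It is $S$-invariant because $S(\omega)|_M$ is a restriction of $S(\omega|_{\pi(M)})$. The sets $\{\omega\in\Aa^\Gamma:\omega|_{B_t}\text{ is legal}\}$ are compact, decrease with $t$, and are non-empty by \eqref{Eq-Thick}. So their intersection $\Omega$ is compact and non-empty.

Since $\Aa^K$ is finite, any forward $S$-orbit has two terms which agree on $K$. Hence there are $\omega\in\Omega$ and $k\in\NN$ such that $\omega$ and $S^k(\omega)$ agree on $K$. Then $S^n(\omega)$ and $S^{n+k}(\omega)$ agree on $\pi^{-n}(K)$, which contains $B_{\lambda^n}$ by Lemma~\ref{Lem-Parent}(ii). Thus $S^{jk}(\omega)$ converges in $\Omega$ as $j\to\infty$, and the limit is fixed by the continuous map $S^k$.
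\end{proof}

Each of the remaining parts uses the following observation.

\begin{lemma}[Desubstitution]\label{Lem-Desub}
For all $\omega\in\Omega$ and $n\in\NN$ there is $f\in F_n$ such that $f\omega$ lies in $Z_n:=S^n(\Aa^\Gamma)$.
\end{lemma}

\begin{proof}
The set $Z_n$ is compact and $D^n(\Gamma)$-invariant. Since $\Gamma=F_n^{-1}D^n(\Gamma)$ by \eqref{Eq-Fibres}, the set $\Gamma Z_n=F_n^{-1}Z_n$ is closed. Let $M\subset\Gamma$ be finite with $|M|>|F|^n$. Then $\omega|_M$ occurs in some $S^m(a)$, and $m>n$ for reasons of cardinality. As $S^m(a)$ extends to an element of $Z_m\subset Z_n$, the configuration $\omega$ agrees on $M$ with an element of $\Gamma Z_n$. Letting $M$ exhaust $\Gamma$ gives $\omega\in F_n^{-1}Z_n$.
\end{proof}

\subsection{From primitivity to linear repetitivity and minimality}

\begin{no}
In this subsection and the next, $\Ss$ is primitive. If $P\prec S^m(a)$, then $P\prec S^{m+L}(c)$ for every letter $c$. For $n\ge m+L$, every $S^n(b)$ contains a translate of one of the patches $S^{m+L}(c)$. Hence
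\begin{equation}\label{Eq-Prim}
\text{each legal patch occurs in $S^n(b)$ for all $b\in\Aa$ and all large $n$.}
\end{equation}
\end{no}

\begin{proposition}\label{Prop-LR}
There is $C>0$ such that for all $r\ge1$, $x,y\in\Gamma$ and $\omega\in\Omega$, every legal patch $P$ with support contained in $xB_r$ occurs in $\omega|_{yB_{Cr}}$.
\end{proposition}

\begin{proof}
By \eqref{Eq-Prim} there is $p\in\NN$ such that the finitely many legal patches with support in $K$ occur in $S^p(b)$ for all $b\in\Aa$. Choose $n\in\NN_0$ with $r\le\lambda^n<\lambda r$.

Again by \eqref{Eq-Prim}, we have $P\prec S^n(Q)$ for some $Q=S^m(a)$ with $m\in\NN$. Translating $P$ and $x$, we may assume $P=S^n(Q)|_M$ with $M\subset xB_r$. The patch $Q':=Q|_{\pi^n(M)}$ is legal, and its support lies in a translate of $K$ by Lemma~\ref{Lem-Parent}(ii). Therefore
\[
P\prec S^n(Q')\prec S^{n+p}(b)\quad\text{for all }b\in\Aa.
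\]
By Lemma~\ref{Lem-Desub} we have $fy^{-1}\omega\in Z_{n+p}$ for some $f\in F_{n+p}$. So $\omega$ carries a translate of some $S^{n+p}(b)$ on $yf^{-1}F_{n+p}$. By Lemma~\ref{Lem-Parent}(i) this set lies in $yB_{2R\lambda^{n+p}}$, and we can take $C:=2R\lambda^{p+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm-Main}(c) and (d)]
The proposition gives $\omega'|_{xB_r}\prec\omega|_{yB_{Cr}}$ for all $\omega,\omega'\in\Omega$. For $\omega'=\omega$ this is (c). Letting $r\to\infty$ shows that every $\omega'\in\Omega$ lies in the orbit closure of $\omega$, which is (d).
\end{proof}

\subsection{From primitivity to unique ergodicity}

\begin{no}
For continuous $\varphi:\Aa^\Gamma\to\RR$ put $\osc\varphi:=\max\varphi-\min\varphi$ and
\[
A_n\varphi(\omega):=\frac1{|F_n|}\sum_{f\in F_n}\varphi(f^{-1}\omega),\qquad T_n\varphi:=(A_n\varphi)\circ S^n.
\]
Since $f^{-1}S^n(\gamma^{-1}S^m(\omega))=(D^n(\gamma)f)^{-1}S^{m+n}(\omega)$, the second identity in \eqref{Eq-Fibres} shows that $T_mT_n=T_{m+n}$. We denote by $\Cc_t$ the space of real functions on $\Aa^\Gamma$ which depend only on the coordinates in $B_t$.
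\end{no}

\begin{lemma}[Contraction]\label{Lem-Doeblin}
If $t\ge R$ and $\varphi\in\Cc_t$, then $\inf_n\osc T_n\varphi=0$.
\end{lemma}

\begin{proof}
For $f\in F_n$ we have $\pi^n(fB_t)\subset B_t$ by Lemma~\ref{Lem-Parent}(iii), so $\omega|_{B_t}$ determines $S^n(\omega)|_{fB_t}$. Thus every $T_n$ maps $\Cc_t$ to itself.

Fix $\omega_0\in\Omega$. By \eqref{Eq-Prim} there is $n$ such that $\omega_0|_{B_t}$ occurs in $S^n(b)$ for all $b\in\Aa$. Taking $b=\omega(e)$, we find for each $\omega\in\Aa^\Gamma$ some $f\in F_n$ such that $f^{-1}S^n(\omega)$ agrees with $\omega_0$ on $B_t$. So for $\psi\in\Cc_t$, one of the $|F_n|$ terms in the average $T_n\psi(\omega)$ equals $\psi(\omega_0)$, whatever $\omega$ is. It follows that
\[
\osc T_n\psi\le\big(1-|F_n|^{-1}\big)\osc\psi\qquad(\psi\in\Cc_t).
\]
Iterating this inequality gives $\osc T_{jn}\varphi\to0$ as $j\to\infty$.
\end{proof}

\begin{lemma}[Bounds for invariant measures]\label{Lem-Measure}
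If $\mu$ is a $\Gamma$-invariant probability measure on $\Omega$, then for all $n\in\NN$ and all continuous $\varphi:\Aa^\Gamma\to\RR$,
\[
\min T_n\varphi\le\int_\Omega\varphi\,d\mu\le\max T_n\varphi.
\]
\end{lemma}

\begin{proof}
The Borel function $N(\omega):=\sum_{f\in F_n}\mathbf 1_{Z_n}(f\omega)$ counts the cosets $D^n(\Gamma)\gamma$ with $\gamma\omega\in Z_n$. Right multiplication permutes the cosets, so $N$ is $\Gamma$-invariant. By Lemma~\ref{Lem-Desub} we have $N\ge1$ on $\Omega$. Invariance of $\mu$ now yields
\[
\int_\Omega\varphi\,d\mu
=\sum_{f\in F_n}\int_\Omega\frac{\mathbf 1_{Z_n}(f\omega)\,\varphi(\omega)}{N(\omega)}\,d\mu(\omega)
=\int_{\Omega\cap Z_n}A_n\varphi\;\frac{|F_n|}{N}\,d\mu .
\]
The case $\varphi=1$ shows that $\frac{|F_n|}{N}\,d\mu$ is a probability measure on $\Omega\cap Z_n$. Since the values of $A_n\varphi$ on $Z_n$ are the values of $T_n\varphi$, the lemma follows.
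\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm-Main}(e)]
By the two lemmas, any two invariant probability measures agree on $\Cc_t$ for all $t\ge R$. So they agree on cylinder sets and are equal.

Existence follows from the usual F\o lner argument. By Lemma~\ref{Lem-Parent}(ii) we have $|B_{\lambda^n}|\le|K|\,|F|^n$, so $|B_t|$ grows at most polynomially. Hence for each $j\in\NN$ there is $t_j\ge1$ with $|B_{t_j+j}|\le(1+1/j)|B_{t_j}|$. Since $\gamma B_{t_j}\subset B_{t_j+j}$ for $|\gamma|\le j$, any weak-$*$ limit point of the measures $|B_{t_j}|^{-1}\sum_{x\in B_{t_j}}\delta_{x\omega}$, with $\omega\in\Omega$ fixed, is invariant.
\end{proof}

\subsection{From non-periodicity to strong aperiodicity}

We now drop primitivity and assume instead that $\Ss$ is non-periodic.

\begin{lemma}\label{Lem-Phase}
Let $\omega,\omega'\in\Aa^\Gamma$, $\gamma\in\Gamma$ and $n\in\NN_0$. If $\gamma^{-1}S^n(\omega)=S^n(\omega')$, then $\gamma\in D^n(\Gamma)$.
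\end{lemma}

\begin{proof}
We use induction, the case $n=0$ being trivial. For $n\ge1$ write $\gamma=D(\eta)f$ with $\eta\in\Gamma$ and $f\in F$, and put $\rho:=\eta^{-1}S^{n-1}(\omega)$ and $\rho':=S^{n-1}(\omega')$. The hypothesis reads $f^{-1}S(\rho)=S(\rho')$. In particular $S_0(\rho(e))(fx)=S_0(\rho'(e))(x)$ for all $x\in F\cap f^{-1}F$, so $f=e$ by \eqref{Eq-NonPer}. Since $S_0$ is injective, so is $S$, and thus $\rho=\rho'$. By induction $\eta\in D^{n-1}(\Gamma)$, whence $\gamma=D(\eta)\in D^n(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm-Main}(f)]
Let $\omega\in\Omega$ and $\gamma\in\Gamma$ satisfy $\gamma\omega=\omega$. By Lemma~\ref{Lem-Desub} there are $f_n\in F_n$ with $f_n\omega\in Z_n$. The element $f_n\gamma f_n^{-1}$ fixes $f_n\omega$, so it lies in $D^n(\Gamma)$ by Lemma~\ref{Lem-Phase}. With $g_n:=D^{-n}(f_n)\in G$ this means that
\[
\gamma_n:=g_n\,D^{-n}(\gamma)\,g_n^{-1}\in\Gamma .
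\]
By Lemma~\ref{Lem-Parent}(i) we have $|g_n|<R$. As $d$ is proper, a subsequence of $(g_n)$ converges to some $g\in G$. Since $D^{-n}(\gamma)\to e$, we obtain $\gamma_n\to geg^{-1}=e$ along this subsequence. But $\Gamma$ is discrete, so $\gamma_n=e$ for some $n$, and therefore $\gamma=e$.
\end{proof}

This completes the proof of Theorem~\ref{Thm-Main}.

\section{Existence of primitive non-periodic substitution data}\label{Sec-Ex}

In this section we prove Theorem~\ref{Thm-Ex}. Let $\Dd$ be a dilation datum.

\subsection{The geometric data}

\begin{lemma}\label{Lem-Growth}
The datum $\Dd$ has \emph{exact polynomial growth}: if $m_G$ is a left Haar measure, then for some $\kappa\ge0$ both $m_G(B(e,t))/t^\kappa$ and $|B_t|/t^\kappa$ have finite positive limits as $t\to\infty$.
\end{lemma}

\begin{proof}
The automorphism $D_t$ scales $m_G$ by a factor $\Delta(t)$ which is multiplicative in $t$. Since $m_G(B(e,t))=\Delta(t)\,m_G(B(e,1))$, the function $\Delta$ is non-decreasing. Hence $\Delta(t)=t^\kappa$ for some $\kappa\ge0$, which gives the first limit. If $V\subset B(e,r_+)$ and $t>r_+$, then
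\begin{equation}\label{Eq-Sandwich}
B(e,t-r_+)\subset B_tV\subset B(e,t+r_+),
\end{equation}
because $|\gamma v|$ and $|\gamma|$ differ by less than $r_+$ for $\gamma\in\Gamma$ and $v\in V$. As $m_G(B_tV)=|B_t|\,m_G(V)$, the second limit follows.
\end{proof}

\begin{no}\label{Par-V}
Let $U$ be an open ball around $e$ whose $\Gamma$-translates are pairwise disjoint. Then $U\cup(V\setminus\Gamma U)$ is again a bounded Borel fundamental domain. After replacing $V$ by this set if necessary, we may assume that $B(e,r_-)\subset V\subset B(e,r_+)$ for some $r_\pm>0$.
\end{no}

\begin{lemma}\label{Lem-Sufficient}
Every stretch factor $\lambda>1+r_+/r_-$ is $V$-sufficient.
\end{lemma}

\begin{proof}
Put $r_*:=\lambda r_+/(\lambda-1)$, so that $\lambda(r_*-r_+)=r_*$, and $C_-:=\lambda r_--r_*>0$. Then $B(e,r_*+C_-)\subset D(V)=V(1)$. By \eqref{Eq-Sandwich}, if $t>r_+$ and $B(e,t)\subset V(n)$, then $B(e,\lambda(t-r_+))\subset V(n+1)$. Induction gives $B(e,r_*+C_-\lambda^n)\subset V(1+n)$ for all $n\in\NN_0$.
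\end{proof}

\subsection{A substitution rule with a marker}

\begin{construction}\label{Con-Rule}
Choose $u\in\Gamma\setminus\{e\}$ and $v\in\Gamma\setminus\{e,u,u^{-1}\}$, and put $W:=\{e,u,v\}$. No $\gamma\ne e$ satisfies $\gamma W=W$. Indeed, $\langle\gamma\rangle$ would act freely on the three-element set $W\ni e$, so that $W=\langle\gamma\rangle$ and $v=u^{-1}$.

Powers of stretch factors are stretch factors, and $F\supseteq B_{\lambda r_-}$. We can thus choose a stretch factor $\lambda>1+r_+/r_-$ with $W^{-1}W\subset F$ and $|F|\ge|\Aa|+2$. Fix a letter $*\in\Aa$ and a surjection $c:F\setminus W\to\Aa\setminus\{*\}$, and define
\[
S_0(a)(x):=\begin{cases}*,&x=e,\\ a,&x\in\{u,v\},\\ c(x),&x\in F\setminus W.\end{cases}
\]
\end{construction}

\begin{proof}[Proof of Theorem~\ref{Thm-Ex}]
By \S\ref{Par-V} and Lemma~\ref{Lem-Sufficient}, the construction provides a substitution datum. Each $S_0(a)$ contains every letter, so the datum is primitive. Since $S_0(a)(u)=a$, the map $S_0$ is injective.

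To verify \eqref{Eq-NonPer}, let $f\in F\setminus\{e\}$ and $a,b\in\Aa$. If $S_0(a)(f)\ne*$, take $x=e$. Otherwise $a=*$ and $f\in\{u,v\}$. Since $f^{-1}W\ne W$, there is $x\in f^{-1}W\setminus W$. Then $x\in F\setminus W$ and $fx\in W$, so $S_0(a)(fx)=*\ne c(x)=S_0(b)(x)$.
\end{proof}

\begin{example}\label{Ex-Heis}
Equip the Heisenberg group of Subsection~\ref{Sec-Heis} with the dilations $D_t(x,y,z)=(tx,ty,t^2z)$, the Cygan--Kor\'anyi norm $((x^2+y^2)^2+z^2)^{1/4}$ and the fundamental domain $V=[-1,1)^3$. We can take $r_-=1$ and $r_+=3/2$. The rule described there is Construction~\ref{Con-Rule} with $\lambda=3$, $u=(0,0,2)$, $v=(0,0,4)$ and $*=1$. For a general alphabet, Theorems~\ref{Thm-Main} and~\ref{Thm-Ex} applied to this dilation datum give \cite[Theorem~1.1]{BHP21}.
\end{example}

\section{Application to Delone sets}\label{Sec-Delone}

\begin{no}
The \emph{hull} of a Delone set $\Lambda\subset G$ is the closure of its $G$-orbit in the Chabauty--Fell topology. The set $\Lambda$ is \emph{linearly repetitive} if there is $C'>0$ such that for all $r\ge1$ and $x,y\in G$, some $g\in G$ satisfies $gB(x,r)\subset B(y,C'r)$ and $g(\Lambda\cap B(x,r))=\Lambda\cap gB(x,r)$. As in \cite[Section~7]{BHP21}, we pass from subshifts to hulls by suspension.
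\end{no}

\begin{proof}[Proof of Corollary~\ref{Cor-Delone}]
Apply Theorem~\ref{Thm-Ex} with $\Aa=\{0,1\}$. For $\omega\in\Omega:=\Omega(S)$ put $\Lambda_\omega:=\omega^{-1}(1)\subset\Gamma$. This set is uniformly discrete. It is relatively dense by Proposition~\ref{Prop-LR}, applied to the letter $1$.

Given $r\ge1$ and $x,y\in G$, choose $x',y'\in\Gamma$ at distance less than $r_+$ from $x,y$ respectively, and put $r':=r+r_+$. By Proposition~\ref{Prop-LR}, some $\gamma\in\Gamma$ translates $\omega|_{x'B_{r'}}$ to a restriction of $\omega|_{y'B_{Cr'}}$. Then
\[
\gamma(\Lambda_\omega\cap B(x,r))=\Lambda_\omega\cap\gamma B(x,r)\qand\gamma B(x,r)\subset B(y,(C+2)r').
\]
As $r'\le(1+r_+)r$, the set $\Lambda_\omega$ is linearly repetitive.

Let $Y$ be the quotient of $G\times\Omega$ by the relation $(g\gamma,\omega)\sim(g,\gamma\omega)$, $\gamma\in\Gamma$. This is a compact $G$-space. Its closed invariant subsets correspond to those of $\Omega$, and the stabilizer of $[g,\omega]$ is $g\operatorname{Stab}_\Gamma(\omega)g^{-1}$. Finite invariant measures on $Y$ correspond, by lifting, to Radon measures on $G\times\Omega$ invariant under both $G$ and $\Gamma$. Since $G$ contains a lattice, it is unimodular, so these are the products $m_G\otimes\nu$ with $\nu$ finite and $\Gamma$-invariant. By Theorem~\ref{Thm-Main}, the action on $Y$ is therefore minimal, free and uniquely ergodic.

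Finally, the map $[g,\omega]\mapsto g\Lambda_\omega$ is continuous and equivariant. It is also injective: if $g\Lambda_\omega=h\Lambda_{\omega'}$, then $\gamma:=h^{-1}g$ lies in $\Gamma$ and $\gamma\omega=\omega'$. As $Y$ is compact and minimal, this map identifies $Y$ with the hull of any $\Lambda_\omega$.
\end{proof}

\end{document}
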